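\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\TT}{\mathbb T}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}

\title[Collapse of the attractor on the $\beta$-plane]{The optimal rotation rate for the collapse of the global attractor of the 2D Navier--Stokes equations on the $\beta$-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article determines how fast the rotation must be for the global attractor of the two-dimensional Navier--Stokes equations on the periodic $\beta$-plane to have dimension zero. Farhat, Kumar and Martinez (2024) bounded the dimension by powers of the Rossby number $\veps$ and the Grashof number $G$ in the range $\veps\lesssim G^{-5/2}$. It is shown here that, for an open dense set of smooth forces, the attractor is a single point in the much larger range $\veps\lesssim G^{-1}$, provided that $(\veps G)^{-1}$ avoids a set of finite measure which is independent of $G$. No values have to be avoided if the forced zonal flow does not trap Rossby waves. The exponent $-1$ is optimal, and an example shows that trapping is a true obstruction. For every force in $H^s$, $s\ge3$, the attractor is a single point when $\veps\lesssim G^{-1-2/s}$.
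\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time dynamics of a steadily forced, viscous, incompressible fluid on the $\beta$-plane, where the Coriolis parameter is taken to be a linear function of the latitude $y$. On $\TT^2=(\mathbb R/2\pi\mathbb Z)^2$, the non-dimensional equations are
\begin{equation}\label{eq:NSE}
\partial_tu+(u\cdot\nabla)u=\Delta u-\frac1\veps\,y\,u^\perp-\nabla p+GF,\qquad \nabla\cdot u=0 .
\end{equation}
Here $u^\perp=(-u_2,u_1)$, $\veps>0$ is the Rossby number, and $G\ge1$ is the Grashof number. The field $F$ is divergence-free and independent of time, and $u$ and $F$ have mean zero. As usual, \eqref{eq:NSE} is understood through its vorticity form \eqref{eq:vort}. We write $A\lesssim B$ when $A\le CB$ with a constant that may depend on $F$ but not on $G$ or $\veps$.

Let $\Acal^\veps$ be the global attractor. The estimate $\dim_H\Acal^\veps\lesssim G^{2/3}(1+\log G)^{1/3}$ of Constantin, Foias and Temam \cite{CFT} holds for every $\veps$. Al-Jaboori and Wirosoetisno \cite{AW} discovered that $\Acal^\veps$ is a single point when the rotation is fast enough; see also \cite{W} for the sphere and \cite{MW} for determining modes. Farhat, Kumar and Martinez quantified this result and obtained dimension bounds that depend on $\veps$. Their proof uses three derivatives of $F$ and a reflection symmetry in $y$.

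\begin{Prop}[\cite{AW,FKM}]\label{prop:old}
If $\veps\lesssim G^{-9/2}(1+\log G)^{-1/2}$, then $\Acal^\veps$ is a single point. If $\veps\lesssim G^{-5/2}$, then
\[
\dim_H\Acal^\veps\lesssim\max\big\{\veps^{1/3}G^{3/2}(1+\log G)^{1/2},\ \veps^4G^{11}(1+\log G)^2\big\}.
\]
\end{Prop}

Whether these bounds are sharp was left open in \cite{FKM}. We show that they are not, and we find the correct scale. The relevant parameter is
\[
K=\frac1{\veps G}.
\]
Define the \emph{zonal profile} $V(y)$ of $F$ as the mean-free periodic solution of
\[
-V''(y)=\frac1{2\pi}\int_0^{2\pi}F_1(x,y)\,dx .
\]
Thus $(GV,0)$ is the laminar flow driven by the zonal part of the force. Our main hypothesis is that all zeros of $V$ are simple. By Sard's theorem, this holds for an open dense set of smooth forces. We call $V$ \emph{non-trapping} if every critical point at which $V>0$ is a non-degenerate maximum; an example is $V=\cos ny$. Finally, let $\Sigma$ be the set of all eigenvalues $\kappa$ of the Dirichlet problems
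\begin{equation}\label{eq:Sigma}
V(-\varphi''+m^2\varphi)+V''\varphi=\kappa\varphi,\qquad\varphi\in H^1_0(I),
\end{equation}
where $m\ge1$ is an integer and $I$ is a component of $\{V>0\}$. Our main result is the following.

\begin{Thm}\label{thm:main}
Let $F$ be smooth, and suppose that all zeros of $V$ are simple.
\begin{enumerate}
\item[(a)] If $V$ is non-trapping, there is $c>0$ such that $\Acal^\veps$ is a single point whenever
\begin{equation}\label{cond:a}
\veps\le c\,G^{-1}.
\end{equation}
One constant $c$ serves for all smooth forces in an $H^{s_0}$-neighborhood of $F$, where $s_0$ is an absolute constant.
\item[(b)] In general, for each integer $N\ge3$ there is $c_N>0$ such that $\Acal^\veps$ is a single point whenever
\begin{equation}\label{cond:b}
\veps\le c_N\,G^{-1}\qquad\text{and}\qquad\dist(K,\Sigma)\ge K^{-N}.
\end{equation}
The values $K\ge T$ that violate the second condition form a set of measure $O(T^{2-N})$.
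\end{enumerate}
In both cases $\dim_H\Acal^\veps=0$, and the unique steady velocity satisfies $\|u_*-(GV,0)\|_{L^2}\lesssim\veps G$.
\end{Thm}

No symmetry is imposed, and the non-zonal part of $F$ is an arbitrary smooth field. The excluded set in (b) does not depend on $G$. So once a good ratio $K$ is fixed, the flow is globally stable at \emph{every} Grashof number. Condition \eqref{cond:a} has the scaling of the Rayleigh--Kuo criterion \cite{Kuo} for the linear stability of the inviscid flow $(GV,0)$.

If an arbitrarily small power of $G$ is conceded, a smooth force needs no hypothesis on $V$ or $K$.

\begin{Thm}\label{thm:all}
Let $F\in H^s$ for an integer $s\ge3$. There is $c>0$ such that $\Acal^\veps$ is a single point whenever $\veps\le c\,G^{-1-2/s}$. If $V\equiv0$ and $s\ge4$, then $\veps\le c\,G^{-1}$ suffices.
\end{Thm}

Already $s=3$ gives $\veps\lesssim G^{-5/3}$. Hence, for large $G$, the dimension is zero in the whole range covered by Proposition~\ref{prop:old}.

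The passage from $G^{-1-2/s}$ to $G^{-1}$ is the main difficulty. However large $K$ is, the zonal flow supports stationary Rossby waves, of local wavenumber about $(K/V)^{1/2}$. The force excites these waves, and they are absorbed in critical layers of width $G^{-1/3}$ at the zeros of $V$. The vorticity in such layers cannot be expected to remain small as $G\to\infty$ with $K$ fixed, whereas the argument of \cite{AW} requires the non-zonal vorticity to be small. We use three ingredients instead.

The first is a resolvent estimate that is uniform in $G$ and loses only a power of $K$. Limiting absorption principles were proved for the inviscid $\beta$-plane equation in \cite{WZZ}, and for viscous shear flows without rotation in \cite{BCJ}, by compactness; we give a direct proof because we need to track the dependence on $K$. The second is a Lyapunov functional. Its leading part is the finite-amplitude pseudomomentum of Killworth and McIntyre \cite{KM} and McIntyre and Shepherd \cite{MS}, which is in the tradition of Arnold's method and was applied to forced-dissipative flows by Shepherd \cite{Sh}. We add a quadratic correction that cancels the most singular contribution of the critical layers. The corrected functional controls only perturbations that are small on the scale of the layer. The third ingredient removes this restriction: we thicken the layer by an artificial viscosity matched to the size of the attractor.

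Our last result shows that neither the exponent nor the hypothesis in Theorem~\ref{thm:main}(a) can be relaxed. Both examples lie in the symmetry class of \cite{FKM}, in which the vorticity is odd in $y$.

\begin{Thm}\label{thm:sharp}
\begin{enumerate}
\item[(a)] Let $F=(16\cos4y,0)$, whose profile $\cos 4y$ is non-trapping. There is $C$ such that $\dim_H\Acal^\veps\ge1$ whenever $G\ge C$ and $\veps\ge CG^{-1}$.
\item[(b)] There is a smooth zonal force $F_\infty$, whose profile has only simple zeros, with the following property. For all $k,T\ge1$, there are a smooth $F$ with $\|F-F_\infty\|_{H^k}\le1/T$ and parameters $G\ge1$, $\veps\le(TG)^{-1}$ for which \eqref{eq:NSE} has two distinct steady states.
\end{enumerate}
\end{Thm}

Part (a) is a version of the instability of Meshalkin and Sinai \cite{MeS}. In part (b), the profile has a positive local minimum, which acts as a waveguide in the sense of \cite{HA}. Multiple equilibria caused by resonant Rossby waves go back, in a truncated model with topography, to Charney and DeVore \cite{CD}.

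Some questions are not settled here. For a profile $V\not\equiv0$ with a degenerate zero, we obtain only Theorem~\ref{thm:all}. Theorem~\ref{thm:sharp}(b) rules out a locally uniform threshold of the form \eqref{cond:a}, but its force varies with $T$, and we do not exhibit one fixed force with unboundedly many bad values of $K$. We also give no new upper bound on the dimension when $\veps G\gtrsim1$.

Section~\ref{sec:prelim} fixes notation and states the linear estimates. Theorems~\ref{thm:main} and~\ref{thm:all} are proved in Section~\ref{sec:collapse}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. The proofs of two linear estimates are postponed to Appendices~\ref{app:A} and~\ref{app:B}.

\section{Mathematical Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the $L^2$ norm, and $\|h\|_s=\|(-\Delta)^{s/2}h\|$ for mean-free $h$. The zonal part $\overline h$ is the average of $h$ in $x$, and $\wt h=h-\overline h$ is the non-zonal part. With $\nabla^\perp=(-\partial_y,\partial_x)$, put
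\[
u_h=(u_{h,1},u_{h,2})=\nabla^\perp\Delta^{-1}h,\qquad B(g,h)=u_g\cdot\nabla h=\nabla\cdot(u_gh).
\]
We use the mixed norms $|h|_*=\|h\|_{L^\infty_xL^2_y}$ and $[h]=\|h\|_{L^2_xL^\infty_y}$. One-dimensional Sobolev inequalities and H\"older's inequality give
\begin{equation}\label{eq:mixed}
|h|_*\le C(\|h\|+\|h_x\|),\qquad[h]\le C\|h\|^{1/2}\|h\|_{H^1}^{1/2},\qquad\|gh\|\le|g|_*[h].
\end{equation}
For mean-free $h$, interpolation and Agmon's inequality give
\begin{equation}\label{eq:Agmon}
\|h\|+\|u_h\|_{L^\infty}\le C\|u_h\|^{1/2}\|\nabla h\|^{1/2}.
\end{equation}

\begin{Rmk}
The constants $C,c,K_0$ may change from line to line and may depend on $F$, $N$ and $s$. They never depend on $G$, $\veps$, or the parameters $\nu$, $m$ introduced below. Except in Section~\ref{sec:Kolm}, we assume $K\ge K_0$.
\end{Rmk}

\subsection{Vorticity formulation}
Let $\beta=1/\veps=KG$ and $f=\nabla^\perp\cdot F$. The vorticity satisfies
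\begin{equation}\label{eq:vort}
\partial_t\omega+B(\omega,\omega)+\beta u_{\omega,2}=\Delta\omega+Gf .
\end{equation}
The global attractor in mean-free $L^2$ is compact and connected, and it is the union of all complete bounded trajectories \cite{T,AW}. These trajectories are classical solutions when $F\in H^3$, and the enstrophy inequality gives $\|\omega\|\le G\|F\|$ on them.

Since $\overline f=V'''$, the substitution $\omega=-GV'+\zeta$ turns \eqref{eq:vort} into
\begin{equation}\label{eq:zeta}
\partial_t\zeta+G\Lcal_{1/G}\zeta+B(\zeta,\zeta)=G\wt f,
\end{equation}
where
\[
\Lcal_\nu w=Vw_x+(K-V'')\,u_{w,2}-\nu\Delta w .
\]
We write $\Acal$ for the attractor of \eqref{eq:zeta}, which is a translate of $\Acal^\veps$. Then
\begin{equation}\label{eq:Lambda}
\Lambda:=\sup_{\zeta\in\Acal}\|\zeta\|\le CG .
\end{equation}

\subsection{The stationary linearized operator}
We need $\Lcal_\nu$ for all $\nu\in(0,1]$. It acts separately on each Fourier mode in $x$.

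\begin{Lem}\label{lem:energy}
The operator $\Lcal_\nu:H^1\to H^{-1}$ is invertible on mean-free functions. If $\Lcal_\nu w=h_1+h_2$ with $h_1,h_2$ mean-free, then
\begin{equation}\label{eq:energy}
\nu\|\nabla w\|^2\le C\|h_1\|_1\|u_w\|+C\|h_2\|_{-1}\|\nabla w\| .
\end{equation}
In particular, $\nu\|\nabla w\|\le C\|\Lcal_\nu w\|_{-1}$.
\end{Lem}

\begin{proof}
The weight $\alpha=K/(K-V'')$ equals $1+O(1/K)$ in $C^1$. Test the equation with $\alpha w$. Since $\int\alpha Vw_xw=0$ and $\int u_{w,2}w=0$, the left side equals $\nu\int\nabla w\cdot\nabla(\alpha w)\ge\frac\nu2\|\nabla w\|^2$. This gives \eqref{eq:energy}, because $\|w\|_{-1}=\|u_w\|$. Thus $\Lcal_\nu$ is an injective compact perturbation of $-\nu\Delta$, so it is invertible.
\end{proof}

For the rest of this section, $V$ is smooth and has only simple zeros. Let $Z$ be its zero set, and put
\[
W=\frac{K-V''}{V},\qquad S_m\varphi=\varphi''-m^2\varphi+W\varphi .
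\]
If $\varphi\in H^1(\TT)$ vanishes on $Z$, Hardy's inequality gives
\begin{equation}\label{eq:Hardy}
\|\varphi/V\|\le C\|\varphi'\|,\qquad\|W\varphi\|\le CK\|\varphi'\| .
\end{equation}
We say that $K$ is \emph{$N$-admissible} if
\begin{equation}\label{eq:adm}
\|\varphi\|_{H^1}\le K^N\|S_m\varphi\|
\end{equation}
for all integers $1\le|m|\le K^3$ and all $\varphi\in H^2(\TT)$ that vanish on $Z$.

\begin{Lem}\label{lem:adm}
If $V$ is non-trapping, every $K\ge K_0$ is $7$-admissible. In general, $\Sigma$ has $O(T^2)$ points below $T$, and every $K\ge K_0$ with $\dist(K,\Sigma)\ge K^{-N}$ is $(N+1)$-admissible.
\end{Lem}

\begin{Prop}\label{prop:res}
Let $K\ge K_0$ be $N$-admissible, and put $M=K^{6N+103}$. If $\nu\in(0,1]$ and $\Lcal_\nu w=h_1+h_2$, where $w,h_1,h_2$ are non-zonal, then
\begin{equation}\label{eq:res}
\|u_w\|+\nu^{1/2}\|\nabla w\|\le M\big(\|h_1\|_1+\nu^{-1/2}\|h_2\|_{-1}\big).
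\end{equation}
\end{Prop}

These two statements are proved in Appendices~\ref{app:A} and~\ref{app:B}. The size of the exponent in $M$ plays no role.

\section{Collapse of the Global Attractor}\label{sec:collapse}

We first estimate the linear response $w^\nu=\Lcal_\nu^{-1}\wt f$. We then construct a steady state near $w^{1/G}$, and finally show that it is the whole attractor. The following norm is adapted to a critical layer of width $\nu^{1/3}$:
\[
\Ncal_\nu(w)=\sum_{j=0}^3\Big(\|\partial_x^ju_w\|+\|V\partial_x^{j+1}w\|+\nu^{1/2}\|\partial_x^j\nabla w\|+\nu\|\partial_x^j\Delta w\|\Big).
\]

\subsection{Treating the linear response}
On low modes, the term $Ku_{w,2}$ dominates $\Lcal_\nu w$.

\begin{Lem}\label{lem:low}
Let $F\in H^s$, $s\ge3$, and $\nu\in(0,1]$. Put $\lambda=c_0\min\{K^{1/2},(K/\nu)^{1/4}\}$, with $c_0$ a small constant. There is a non-zonal trigonometric polynomial $w^\flat$ such that, with $r=\wt f-\Lcal_\nu w^\flat$,
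\[
\|w^\flat\|_{s-3}\le C/K,\qquad\|\nabla w^\flat\|\le CK^{-1/2},\qquad\|r\|_\sigma\le C\lambda^{\sigma+1-s}\quad(-1\le\sigma\le s-1).
\]
\end{Lem}

\begin{proof}
Let $P$ project onto the Fourier modes with $k_1\ne0$ and $|k|\le\lambda$. We seek $w^\flat=\Delta\partial_x^{-1}g$ with $g=Pg$. Then
\[
\Lcal_\nu w^\flat=Kg+Tg,\qquad T=V\Delta-V''-\nu\Delta^2\partial_x^{-1}.
\]
On the range of $P$, with the $H^{s-1}$ norm, $PT$ has norm at most $C(1+\lambda^2+\nu\lambda^4)\le K/2$. Hence $(K+PT)g=P\wt f$ has a solution with $\|g\|_{s-1}\le C/K$. This gives the first bound, and the second follows from $\|\nabla w^\flat\|\le\lambda\|w^\flat\|$.

The residual $r=(1-P)(\wt f-V\Delta g+V''g)$ is non-zonal and contains only frequencies $|k|>\lambda$. Also $\|r\|_{s-1}\le C(1+\lambda^2/K)\le C$. The last bound follows.
\end{proof}

\begin{Lem}\label{lem:response}
Let $F$ be smooth, let $V$ have only simple zeros, and let $K\ge K_0$ be $N$-admissible. Then for all $\nu\in(0,1]$,
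\begin{equation}\label{eq:response}
\Ncal_\nu(w^\nu)\le\frac CK,\qquad\|w^\nu\|+\|w^\nu_x\|\le\frac CK\Big(1+\frac{\nu^{-1/4}}{M}\Big).
\end{equation}
\end{Lem}

\begin{proof}
Since $\lambda\ge c_0K^{1/4}$, we can fix $s\ge8$, depending only on $N$, so that Lemma~\ref{lem:low} gives $\|r\|_4\le CK^{-2}M^{-2}$. The function $w^\flat$ satisfies both bounds in \eqref{eq:response}, because $\|w^\flat\|_5\le C/K$.

Let $w=\Lcal_\nu^{-1}r=w^\nu-w^\flat$. By \eqref{eq:res}, $\|u_w\|+\nu^{1/2}\|\nabla w\|\le M\|r\|_1$. Next, $H:=Vw_x-\nu\Delta w$ equals $r-(K-V'')u_{w,2}$. An integration by parts gives
\[
\|Vw_x\|^2+\nu^2\|\Delta w\|^2=\|H\|^2-2\nu\int V'w_xw_y\le\|H\|^2+C\nu\|\nabla w\|^2 .
\]
The same estimates hold for $\partial_x^jw$, with $\partial_x^jr$ in place of $r$. Therefore $\Ncal_\nu(w)\le CKM\|r\|_4\le C/(KM)$. By \eqref{eq:Agmon}, $\|w\|+\|w_x\|\le C\nu^{-1/4}\Ncal_\nu(w)$, which completes the proof.
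\end{proof}

\subsection{Treating the stationary nonlinear problem}

\begin{Lem}\label{lem:steady}
Under the hypotheses of Lemma~\ref{lem:response}, equation \eqref{eq:zeta} has a smooth steady state $w^{1/G}+z$ with $\|z\|+\|u_z\|_{L^\infty}\le1/K$.
\end{Lem}

\begin{proof}
Let $\nu=1/G$, $w=w^\nu$ and $X=1+G^{1/4}/M$. The set
\[
\mathcal S=\big\{z\in H^1:\ \textstyle\int z=0,\ \ \|z\|+\|u_z\|_{L^\infty}\le1/K,\ \ \|\nabla z\|\le X/K\big\}
\]
is convex and compact in $L^2$. For $z\in\mathcal S$, put $\zeta=w+z$ and $\mathcal Tz=-\nu\Lcal_\nu^{-1}B(\zeta,\zeta)$. Fixed points of $\mathcal T$ give steady states, and these are smooth by elliptic regularity. The map $\mathcal T$ is $L^2$-continuous on $\mathcal S$, by \eqref{eq:Agmon} and Lemma~\ref{lem:energy}. By Schauder's theorem, it suffices to show that $\mathcal T\mathcal S\subset\mathcal S$.

From \eqref{eq:mixed}, \eqref{eq:response} and $\partial_yu_{w,2}=-\partial_xu_{w,1}$, we have
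\[
|u_w|_*+|\partial_xu_w|_*+\|u_{w,2}\|_{L^\infty}\le C/K,\qquad\|w\|+\|w_x\|\le CX/K .
\]
By duality from \eqref{eq:mixed}, $L^2_xL^1_y$ embeds in $H^{-1}$. Consequently
\[
\|B(w,w)\|_{-1}\le C\|\partial_x(u_{w,1}w)\|_{L^2_xL^1_y}+\|u_{w,2}w\|\le CX/K^2 .
\]
Moreover $\|B(w,z)\|_{-1}\le|u_w|_*[z]$ and $\|B(z,\zeta)\|_{-1}\le\|u_z\|_{L^\infty}\|\zeta\|$. Hence $\|B(\zeta,\zeta)\|_{-1}\le CX/K^2$, and Lemma~\ref{lem:energy} gives $\|\nabla\mathcal Tz\|\le CX/K^2$.

Let $g$ be the non-zonal part of $\mathcal Tz$. Proposition~\ref{prop:res} with $h_1=0$, together with the bound just obtained, gives $\|u_g\|\le C\min\{1,MG^{-1/2}\}X/K^2$. By \eqref{eq:Agmon},
\[
\|g\|+\|u_g\|_{L^\infty}\le C\min\{1,M^{1/2}G^{-1/4}\}\,X/K^2\le C/K^2 .
\]
The zonal part $h$ of $\mathcal Tz$ satisfies $h''=\overline{B(\zeta,\zeta)}=-(\overline{u_{\zeta,1}u_{\zeta,2}})''$. Therefore
\[
\|h\|+\|u_h\|_{L^\infty}\le C\|u_{\zeta,1}\|\,\|u_{\zeta,2}\|_{L^\infty}\le C/K^2 .
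\]
For $K\ge K_0$, these bounds show that $\mathcal Tz\in\mathcal S$.
\end{proof}

\subsection{Treating perturbations of finite amplitude}
The next result needs no assumption on the zeros of $V$.

\begin{Prop}\label{prop:Lyap}
Let $F\in H^3$. There is $\eta>0$ such that the following holds for $K\ge K_0$ and $\nu\in[1/G,1]$. Let $w$ be smooth and non-zonal, let $z\in H^2$ be mean-free, and suppose
\[
\Ncal_\nu(w)+\|z\|+\|u_z\|_{L^\infty}\le\eta .
\]
Put $\zeta_0=w+z$ and $R=G\wt f-G\Lcal_{1/G}\zeta_0-B(\zeta_0,\zeta_0)$. If $w\ne0$, assume also that
\begin{equation}\label{eq:size}
\sup_{\zeta\in\Acal}\|\zeta-\zeta_0\|\le\beta\nu^{1/2}.
\end{equation}
Then $\sup_{\zeta\in\Acal}\|\zeta-\zeta_0\|\le C\|R\|_{-1}$.
\end{Prop}

\begin{proof}
Take a complete trajectory $\zeta(t)$ in $\Acal$. Put
\[
\theta=\zeta-\zeta_0,\qquad v=u_\theta,\qquad u=(GV,0)+u_{\zeta_0}+v,\qquad b=\beta-GV''\in[\tfrac12\beta,\tfrac32\beta].
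\]
Then
\begin{equation}\label{eq:theta}
\theta_t+u\cdot\nabla\theta+bv_2+v\cdot\nabla\zeta_0=\Delta\theta+R .
\end{equation}
Write $D=\|\nabla\theta\|$. By \eqref{eq:mixed} and \eqref{eq:Agmon},
\begin{equation}\label{eq:thv}
\|\theta\|+[\theta]+\|v\|_{L^\infty}\le CD,\qquad[\theta]\,\|v\|_{L^\infty}\le C\|\theta\|D .
\end{equation}

\emph{Step 1: the pseudomomentum.} The function $Q(y)=\beta y-GV'(y)$ satisfies $Q'=b$ and $|Q''|\le CG$. For $\tau\in\mathbb R$, define $\phi(y,\tau)$ and $\Phi(y,\tau)$ by
\[
Q\big(y+\phi/\beta\big)=Q(y)+\tau,\qquad\Phi(y,\tau)=\int_0^\tau\phi(y,\sigma)\,d\sigma .
\]
Both are periodic in $y$. Implicit differentiation gives
\[
\phi_\tau=\frac{\beta}{b(y+\phi/\beta)}\in[\tfrac23,2],\qquad\phi_y=b(y)\phi_\tau-\beta .
\]
Since $|b(y)-b(y+\phi/\beta)|\le C|\phi|/K$, it follows that
\begin{equation}\label{eq:Phi}
\tfrac13\tau^2\le\Phi\le\tau^2,\qquad|\phi_y|\le C|\tau|/K,\qquad\Phi_y=b\phi-\beta\tau,\qquad|\Phi_y|\le C\tau^2/K .
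\end{equation}
From now on $\phi$, $\Phi$ and these partial derivatives are evaluated at $\tau=\theta(x,y,t)$.

Since $\nabla\cdot u=0$, we have $-\int\phi\,u\cdot\nabla\theta=\int u_2\Phi_y$. Also $\int v_2(\Phi_y-b\phi)=-\beta\int v_2\theta=0$. Multiplying \eqref{eq:theta} by $\phi$ therefore gives
\begin{equation}\label{eq:dPhi}
\frac d{dt}\int\Phi=\int\phi\,(\Delta\theta+R)+\int u_{\zeta_0,2}\Phi_y-\int\phi\,v\cdot\nabla\zeta_0 .
\end{equation}

\emph{Step 2: the correction.} The last integral contains $\int\phi v_2w_y$, which is too large to be absorbed. To cancel it, put
\[
\rho=\frac{\beta w_y}{b^2},\qquad\chi=\phi-\rho\theta,\qquad\Ecal=\int\Phi-\frac12\int\rho\theta^2 .
\]
By \eqref{eq:mixed} and $\nu\beta\ge K$,
\begin{equation}\label{eq:rho}
|\nabla w|_*+\beta|\rho|_*\le C\eta\nu^{-1/2},\qquad\|\rho\|_{L^\infty}+|\nabla\rho|_*\le\frac{C\eta}{\nu\beta}\le\frac{C\eta}K .
\end{equation}
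In particular $\|\nabla(\rho\theta)\|\le CD/K$. Together with \eqref{eq:Phi}, this gives
\begin{equation}\label{eq:coerc}
\tfrac14\|\theta\|^2\le\Ecal\le2\|\theta\|^2,\qquad\|\phi\|_{H^1}+\|\chi\|_{H^1}\le CD,\qquad\int\nabla\chi\cdot\nabla\theta\ge\tfrac12D^2 .
\end{equation}
Multiply \eqref{eq:theta} by $\rho\theta$, integrate, and subtract the result from \eqref{eq:dPhi}. Using $\phi-\beta\theta/b=\Phi_y/b$, we obtain
\begin{align*}
\frac{d\Ecal}{dt}-\int\chi\,(\Delta\theta+R)
&=\int u_{\zeta_0,2}\Phi_y-\int\chi\,v\cdot\nabla z-\int\frac{\Phi_y}{b}\,v_2w_y+\int\rho\theta\,v\cdot\nabla w\\
&\qquad-\int\phi\,v_1w_x+\int\rho\theta\,u\cdot\nabla\theta\\
&=:I_1+I_2+I_3+I_4+I_5+I_6 .
\end{align*}

\emph{Step 3: each $I_j$ is at most $C\eta D^2$ in absolute value.} By \eqref{eq:Phi}, $|I_1|\le C\|u_{\zeta_0}\|\|\theta\|_{L^4}^2\le C\eta D^2$. After an integration by parts, $|I_2|\le\|z\|\|v\|_{L^\infty}\|\nabla\chi\|\le C\eta D^2$. The remaining terms vanish if $w=0$, so we may use \eqref{eq:size}. By \eqref{eq:thv}, \eqref{eq:Phi} and \eqref{eq:rho},
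\begin{align*}
|I_3|&\le\frac C\beta\,|w_y|_*\,[\theta]\,\|\theta\|\,\|v\|_{L^\infty}\le C\eta\,\frac{\|\theta\|}{\beta\nu^{1/2}}\,D^2\le C\eta D^2,\\
|I_4|&\le|\rho|_*\,[\theta]\,\|v\|_{L^\infty}\|\nabla w\|\le\frac{C\eta^2}{\nu\beta}D^2\le C\eta D^2 .
\end{align*}
For $I_5$, write $w_x=\partial_x^2u_{w,2}-\partial_y\partial_xu_{w,1}$. By \eqref{eq:mixed}, the norms $|\partial_x^2u_w|_*$, $|\partial_xu_w|_*$ and $|Vw_x|_*$ are at most $C\eta$. Integrating by parts in $y$, and using that $H^1(\TT)$ is an algebra, we find
\begin{equation}\label{eq:dual}
\Big|\int w_x\,gh\Big|+\Big|\int(Vw_x)_y\,gh\Big|\le C\eta\,\|gh\|_{L^1_xH^1_y}\le C\eta\,\|g\|_{H^1}\|h\|_{H^1}
\end{equation}
for all $g,h\in H^1$. Hence $|I_5|\le C\eta D^2$.

In $I_6$ we treat the four parts of $u$ separately. The part $(GV,0)$ contributes
\[
-\frac12\int\frac{G\beta}{b^2}\,Vw_{xy}\,\theta^2=-\frac12\int\frac{G\beta}{b^2}\big((Vw_x)_y-V'w_x\big)\theta^2 .
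\]
The factor $G\beta/b^2$ is $O(1/K)$ in $C^1$, so \eqref{eq:dual} applies. The parts $u_w$ and $u_z$ contribute at most
\[
\|\rho\|_{L^\infty}\big(|u_w|_*[\theta]+\|u_z\|_{L^\infty}\|\theta\|\big)D\le C\eta D^2 .
\]
The part $v$ contributes at most $|\rho|_*[\theta]\|v\|_{L^\infty}D\le C\eta\,\|\theta\|\beta^{-1}\nu^{-1/2}D^2\le C\eta D^2$.

\emph{Step 4: conclusion.} For small $\eta$, \eqref{eq:coerc} and Step 3 give
\[
\frac{d\Ecal}{dt}\le-\frac14D^2+C\|R\|_{-1}^2\le-\frac18\Ecal+C\|R\|_{-1}^2 .
\]
Since $\Ecal$ is bounded on $\mathbb R$, integration from $t=-\infty$ yields $\Ecal\le C\|R\|_{-1}^2$.
\end{proof}

\subsection{Combining the estimates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:adm}, $K$ is $7$-admissible in case (a) and $(N+1)$-admissible in case (b). So Lemmas~\ref{lem:response} and~\ref{lem:steady} apply. For $K\ge K_0$ and $\nu\in[1/G,1]$, we have $\Ncal_\nu(w^\nu)\le\eta/2$ and
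\begin{equation}\label{eq:wsize}
\|w^\nu\|\le\|\nabla w^\nu\|\le\nu^{-1/2}\le G\nu^{1/2}.
\end{equation}

We first claim that the number $\Lambda$ in \eqref{eq:Lambda} satisfies
\begin{equation}\label{eq:claim}
\Lambda\le\tfrac12\beta G^{-1/2}.
\end{equation}
Suppose not, and choose $\nu=(2\Lambda/\beta)^2$. Then $\nu>1/G$, and $\nu\le1$ by \eqref{eq:Lambda}. Apply Proposition~\ref{prop:Lyap} with $w=w^\nu$ and $z=0$. Condition \eqref{eq:size} holds by \eqref{eq:wsize}. The residual is $R=-(G\nu-1)\Delta w-B(w,w)$, so
\[
\|R\|_{-1}\le G\nu\|\nabla w\|+|u_w|_*[w]\le CG\nu^{1/2}.
\]
It follows that $\Lambda\le\|w\|+C\|R\|_{-1}\le CG\nu^{1/2}=2C\Lambda/K$. This is impossible for $K\ge K_0$, so \eqref{eq:claim} holds.

Now take $\nu=1/G$, and let $\zeta_0=w^{1/G}+z$ be the steady state of Lemma~\ref{lem:steady}. Condition \eqref{eq:size} follows from \eqref{eq:claim} and \eqref{eq:wsize}. Here $R=0$, so Proposition~\ref{prop:Lyap} gives $\Acal=\{\zeta_0\}$. Moreover $\|u_{\zeta_0}\|\le C/K=C\veps G$.

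By the counting bound in Lemma~\ref{lem:adm}, the excluded values $K\ge T$ in (b) have measure at most $C\sum_{j\ge0}(2^jT)^{2-N}\le CT^{2-N}$.

Finally, in case (a) the constants depend on $F$ only through three kinds of quantities: $\|F\|_{H^{s_0}}$, where $s_0$ is the index fixed in Lemma~\ref{lem:response} for $N=7$; lower bounds for $|V|+|V'|$ and for the distances between zeros; and the constant in \eqref{eq:uni}. All of these are locally uniform in $F\in H^{s_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\nu=1/G$ and $w=w^\nu$. Lemmas~\ref{lem:energy} and~\ref{lem:low} give
\[
\|\nabla w\|\le CK^{-1/2}+CG\lambda^{-s},\qquad\lambda=c_0\min\{K^{1/2},(KG)^{1/4}\}.
\]
If $K\ge C_1G^{2/s}$ with $C_1\ge1$, then $\lambda^s\ge c_0^sC_1^{s/4}G$. So $\|\nabla w\|$ is as small as we wish when $C_1$ is large. If $V\equiv0$, then $\Lcal_\nu$ is a Fourier multiplier whose symbol has modulus at least $K/|k|^2$ on non-zonal modes. In that case $\|\nabla w\|\le\|f\|_3/K$, which is small for large $K$.

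By Lemma~\ref{lem:energy} and \eqref{eq:Agmon}, $\|\nabla(\nu\Lcal_\nu^{-1}B(g,h))\|\le C\|\nabla g\|\|\nabla h\|$. Hence $\zeta\mapsto w-\nu\Lcal_\nu^{-1}B(\zeta,\zeta)$ is a contraction of the ball $\|\nabla\zeta\|\le2\|\nabla w\|$. Its fixed point $\zeta_*$ is a steady state that is small in $H^1$, and it lies in $H^2$ by elliptic regularity. Proposition~\ref{prop:Lyap}, with $0$ in place of $w$ and $\zeta_*$ in place of $z$, gives $\Acal=\{\zeta_*\}$.
\end{proof}

\section{The limits of the collapse regime}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}.

\subsection{Treating slow rotation}\label{sec:Kolm}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Here $V=\cos4y$ and $\wt f=0$, so $\zeta=0$ is a steady state. Its unstable manifold lies in the attractor \cite[Ch.~VII]{T}. It therefore suffices to show that $-\Lcal_\nu$ has an eigenvalue $\sigma$ with $\operatorname{Re}\sigma>0$ for all small $K$ and $\nu$. We work with functions $e^{3ix}w(y)$, where $w=\sum_jw_je^{i(4j+1)y}$.

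First let $K=\nu=0$; we use continued fractions as in \cite{MeS}. Put $d_j=1-16/(9+(4j+1)^2)$. Then $d_0=-3/5$, and $0<d_j<1$ for $j\ne0$. With $d_jw_j=(-i)^jc_j$ and $\sigma=3\mu/2$, the eigenvalue equation becomes
\[
\mu c_j/d_j=c_{j-1}-c_{j+1}.
\]
For $\mu>0$ and $j\ge1$, define $r_{\pm j}$ by the continued fractions $r_{\pm j}=1/(\mu/d_{\pm j}+r_{\pm(j+1)})$. Their entries are at least $\mu$, so they converge and depend continuously on $\mu$. They satisfy
\[
r_{\pm j}\le\frac1\mu,\qquad r_{\pm j}\,r_{\pm(j+1)}\le\frac1{1+\mu^2},\qquad r_{\pm1}\ge\frac{\mu}{1+\mu^2/d_{\pm1}} .
\]
Set $c_0=1$, $c_j=r_1\cdots r_j$ and $c_{-j}=(-1)^jr_{-1}\cdots r_{-j}$. This sequence decays exponentially and solves the recursion for $j\ne0$. The equation for $j=0$ reads $\frac53\mu=r_1+r_{-1}$. The right side is the larger one for small $\mu$ and the smaller one for large $\mu$. So there is an eigenvalue $\sigma_0>0$.

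In general, a number $\sigma$ with $\operatorname{Re}\sigma>0$ is an eigenvalue exactly when $I+T_{K,\nu}(\sigma)$ is not invertible, where
\[
T_{K,\nu}(\sigma)=\big(\sigma+3iV-\nu(\partial_y^2-9)\big)^{-1}\,3i(K-V'')(\partial_y^2-9)^{-1}.
\]
The first factor has norm at most $1/\operatorname{Re}\sigma$ and converges strongly as $\nu\to0$. The last factor is compact. Hence $T_{K,\nu}\to T_{0,0}$ in norm as $(K,\nu)\to(0,0)$, locally uniformly in $\sigma$.

By the analytic Fredholm theorem, $I+T_{0,0}$ is invertible on a small circle around $\sigma_0$. So the inverses of $I+T_{K,\nu}$ are uniformly bounded on that circle for small $K,\nu$. If these inverses existed throughout the disc along a sequence $(K,\nu)\to(0,0)$, the maximum principle would bound them at $\sigma_0$. Then $I+T_{0,0}(\sigma_0)$ would be invertible, which is false. Thus the eigenvalue persists. Since $V$ is even, $w(y)-w(-y)$ is a non-zero odd eigenfunction.
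\end{proof}

\subsection{Treating trapped waves}

We construct a stationary wave of zonal wavenumber $2p$ that is trapped in a waveguide and resonates with a trapped wave of wavenumber $p$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
\emph{Step 1: the profile.} Fix a smooth, even, mean-free function $V_\infty$ with these properties: it equals $(1-\frac9{16}y^2)^{-1}$ for $|y|\le1.3$; it has exactly one zero $y_1$ in $(0,\pi]$, which is simple; and its only critical point in $(0,y_1)$ is a non-degenerate maximum. Let $F_\infty=(-V_\infty'',0)$.

Fix a large integer $n$, let $p$ be a large even integer, and put
\[
K=4p^2,\qquad G=K^n,\qquad\nu=1/G,\qquad W_p(y)=4p^2+\tfrac92p-\tfrac94p^2y^2 .
\]
We write $a\preceq b$ if $a\le K^{C_*}b$ for all $p\ge p_0(n)$, where $C_*$ is independent of $n$. In $H^k$ estimates, $C_*$ may depend on $k$. Multiplicative constants may depend on $n$.

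On $|y|\le1.25$, define
\[
V=\sum_{j=0}^{2n}\big(-W_p^{-1}\partial_y^2\big)^j\,(K/W_p).
\]
This sum equals $V_\infty+O(1/p)$ in every $C^k([-1.3,1.3])$. So we can extend it to an even, mean-free function with $V=V_\infty+O(1/p)$ in every $C^k(\TT)$. The sum telescopes in $K-V''-W_pV$, which gives $W=W_p+O(\nu^2)$ in every $C^k([-1.25,1.25])$.

\emph{Step 2: the waves.} Let $h_j$ be the normalized Hermite functions, and let $\phi_j(y)=(\frac32p)^{1/4}h_j\big((\frac32p)^{1/2}y\big)$. Then
\begin{equation}\label{eq:Hermite}
\phi_j''+W_p\phi_j=(4p^2+3p-3pj)\,\phi_j .
\end{equation}
The eigenvalue is $(2p)^2$ for $j=1$ and $p^2$ for $j=p+1$. The turning points of these two odd functions satisfy $y^2\le\frac43+o(1)$. So both functions, and each of their derivatives, are $O(e^{-cp})$ on $|y|\ge1.2$.

Let $0\le\chi\le1$ be a smooth even cutoff, equal to $1$ on $|y|\le1.2$ and supported in $|y|\le1.25$. Put
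\[
\psi_0=\chi\phi_1\cos2px,\qquad\psi_1=\chi\phi_{p+1}\cos px,\qquad\psi_2=\chi\phi_{p+1}\sin px,
\]
and let $e_j=\Delta\psi_j$ and $e_j^*=\psi_j/V$. Then $\|(\Delta+W)\psi_j\|_{H^k}\preceq\nu^2$. Since $\Lcal_0e_j=V\partial_x(\Delta+W)\psi_j$ and $\Lcal_0^*e_j^*=-\partial_x\Delta^{-1}(\Delta+W)\psi_j$, we get
\begin{equation}\label{eq:quasi}
\|\Lcal_0e_j\|_{H^k}+\|\Lcal_0^*e_j^*\|_{H^k}\preceq\nu^2 .
\end{equation}
The linearization of the steady equation at $\zeta=Ae_0$ is $G\Mcal_A$, where
\[
\Mcal_A=\Lcal_\nu+\nu A\mathcal B,\qquad\mathcal B\theta=B(e_0,\theta)+B(\theta,e_0).
\]
It preserves the space $E$ of real functions that are odd in $y$ and whose zonal wavenumbers are odd multiples of $p$. On $E$ it is Fredholm of index zero from $H^1$ to $H^{-1}$.

Up to errors $\preceq\nu^2$, we have $\mathcal Be_j=-W_p'\,\partial_x(\psi_0\psi_j)$. Integrating in $x$, we find for $A\preceq1$, up to errors $\preceq\nu^2$,
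\begin{equation}\label{eq:matrix}
\big(\langle\Mcal_Ae_j,e_i^*\rangle\big)_{i,j=1,2}=\nu\begin{pmatrix}\gamma&A\Gamma\\A\Gamma&\gamma\end{pmatrix},
\end{equation}
where
\[
\gamma=-\langle\Delta e_1,e_1^*\rangle,\qquad\Gamma=\frac{\pi p}2\int\frac{W_p'}V\,\chi^3\phi_1\phi_{p+1}^2\,dy .
\]
From $\Delta\psi_1\approx-W\psi_1$ and $\|\nabla\psi_1\|\le CK^{1/2}$ we obtain $\gamma=-\int W^2\psi_1^2/V+O(K^{3/2})$. Thus $|\gamma|$ is comparable to $K^2$. Likewise $\langle e_j,e_i^*\rangle=\gamma_0\delta_{ij}$ for $i,j=1,2$, with $|\gamma_0|$ comparable to $K$.

The integrand in $\Gamma$ has constant sign. We have $h_{p+1}'(0)^2=2(p+1)\pi^{-1/2}2^{-p}\binom p{p/2}\ge c$. Also $|h_{p+1}''|\le Cp$ on $[-1,1]$, by Hermite's equation and $|h_j|\le1$. Hence $|h_{p+1}(t)|\ge c|t|$ for $|t|\le c/p$, and so $1\preceq|\Gamma|$. In particular,
\[
A_0:=2|\gamma/\Gamma|\preceq1 .
\]

\emph{Step 3: the remaining modes.} Let $E^\perp$ be the set of $\theta\in E$ such that $\Delta^{-1}\theta$ is orthogonal to $\psi_1$ and $\psi_2$. We claim that \eqref{eq:res} holds on $E^\perp$ with $M\preceq1$. Let $g_{\pm p}=\chi\phi_{p+1}$, and $g_m=0$ for other $m$. By Remark~\ref{rmk:Grushin}, it is enough to prove
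\begin{equation}\label{eq:adm2}
\|\varphi\|_{H^1}\preceq\|S_m\varphi\|+\Big|\int\varphi g_m\Big|
\end{equation}
for odd multiples $m$ of $p$ with $|m|\le K^3$, and for real $\varphi\in H^2$ vanishing on $Z$.

On $1.18\le|y|\le1.3$ we have $W-m^2\le-cK$. For a cutoff $\xi$ supported there, testing with $\xi^2\varphi$ gives
\[
\|\xi\varphi'\|^2+cK\|\xi\varphi\|^2\le C\|S_m\varphi\|^2+C\|\xi'\varphi\|^2 .
\]
Iterating with $2n+1$ nested cutoffs bounds the $H^1$ norm of $\varphi$ on the support of $\chi'$ by $C\|S_m\varphi\|+C\nu\|\varphi\|$. The same bound therefore holds for $\|S_m(\chi\varphi)\|$ and $\|S_m((1-\chi)\varphi)\|$.

The proof of the non-trapping case of Lemma~\ref{lem:adm} applies to $(1-\chi)\varphi$. Indeed, $V$ has a single critical point between $1.2$ and its positive zero, and $(1-\chi)\varphi$ vanishes with its derivative at $y=1.2$; the side $y<0$ is symmetric. For $\chi\varphi$, note from \eqref{eq:Hermite} that the eigenvalues of $\partial_y^2+W_p-m^2$ on $\mathbb R$ are integers, and that zero occurs only for $|m|=p$, $j=p+1$. Hence
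\[
\|\chi\varphi\|\le\|S_m(\chi\varphi)\|+C\nu^2\|\varphi\|+\Big|\int\varphi g_m\Big| .
\]
Testing $S_m(\chi\varphi)$ with $\chi\varphi$ then bounds $\|(\chi\varphi)'\|$. For large $n$ the terms containing $\nu\|\varphi\|$ are absorbed, and \eqref{eq:adm2} follows.

\emph{Step 4: $\Mcal_A$ has a kernel in $E$ for some $A\in[0,A_0]$.} Suppose instead that $\Mcal_A$ is invertible for all such $A$. For $d\in\mathbb R^2$, write $d\cdot e=d_1e_1+d_2e_2$, and decompose
\[
\theta:=\Mcal_A^{-1}(d\cdot e)=a\cdot e+\theta^\perp,\qquad a\in\mathbb R^2,\quad\theta^\perp\in E^\perp .
\]
The linear map $Y_A:d\mapsto a$ depends continuously on $A$. Put $X=\|u_{\theta^\perp}\|+\nu^{1/2}\|\nabla\theta^\perp\|$.

By \eqref{eq:quasi}, $\|\Mcal_Ae_i\|_{H^1}+\|\Mcal_A^*e_i^*\|_{H^1}\preceq\nu$. Pairing the equation for $\theta$ with $e_i^*$ gives
\begin{equation}\label{eq:pair}
\gamma_0d_i=\langle\Mcal_A(a\cdot e),e_i^*\rangle+\langle\theta^\perp,\Mcal_A^*e_i^*\rangle .
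\end{equation}
Hence $|d|\preceq\nu(|a|+X)$. Next, $\Lcal_\nu\theta^\perp=h_1+h_2$ with $h_1=d\cdot e-\Mcal_A(a\cdot e)$ and $h_2=-\nu A\mathcal B\theta^\perp$. We have
\[
\|h_1\|_1\preceq\nu(|a|+X),\qquad\|h_2\|_{-1}\preceq\nu\|\theta^\perp\|\preceq\nu^{3/4}X .
\]
Step 3 gives $X\preceq\nu|a|+\nu^{1/4}X$, so $X\preceq\nu|a|$ for large $n$.

Now \eqref{eq:pair} shows that $\gamma_0d$ equals the matrix \eqref{eq:matrix} applied to $a$, up to an error $\preceq\nu^2|a|$. In particular $a=0$ forces $d=0$, so $Y_A$ is invertible for every $A$. Furthermore
\[
\det Y_A^{-1}=(\nu/\gamma_0)^2\big(\gamma^2-A^2\Gamma^2+o(1)\big).
\]
This is positive at $A=0$ and negative at $A=A_0$, which contradicts the continuity of $\det Y_A$.

\emph{Step 5: two steady states.} We use a classical device for quadratic equations. Let $\theta\ne0$ be a smooth function in the kernel of $\Mcal_A$. For any $t>0$, both functions $-GV'+Ae_0\pm t\theta$ are steady solutions of \eqref{eq:vort} with
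\[
f=V'''+A\Lcal_\nu e_0+\nu A^2B(e_0,e_0)+\nu t^2B(\theta,\theta).
\]
This $f$ is odd in $y$. By \eqref{eq:quasi}, its second and third terms have $H^k$ norm $\preceq\nu$. Given $k$ and $T$, choose first $n$ large, then $p$ large, and then $t$ small. Then $K\ge T$, and $F=u_f$ satisfies $\|F-F_\infty\|_{H^k}\le1/T$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:adm}}\label{app:A}

We may take $\varphi$ real. Put $h=S_m\varphi$. On a component $J$ of $\{V<0\}$ we have $W<0$, and testing with $\varphi$ gives $\|\varphi\|_{H^1(J)}\le C\|h\|$. By \eqref{eq:Hardy} on $J$ and $|m|\le K^3$, it follows that $\|\varphi''\|_{L^2(J)}\le CK^6\|h\|$. Every zero of $V$ is an endpoint of such a component, so
\begin{equation}\label{eq:Cauchy}
|\varphi'|\le CK^6\|h\|\quad\text{on }Z .
\end{equation}
It remains to bound $\varphi'$ on a component $I$ of $\{V>0\}$.

\emph{The non-trapping case.} The only critical point of $V$ in $\overline I$ is a non-degenerate maximum $y_0$. With $t=y-y_0$, we therefore have
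\begin{equation}\label{eq:uni}
-tV'\ge ct^2\quad\text{on }I .
\end{equation}
Consequently
\[
tW'=\frac{-t(K-V'')V'-tV'''V}{V^2}\ge\frac{cKt^2-C|t|V}{V^2}\ge-\frac CK .
\]
Multiply $S_m\varphi=h$ by $2t\varphi'+\varphi$ and integrate over $I$. Since $W\varphi^2\to0$ at $\partial I$, we get the virial identity
\[
2\int_I\varphi'^2+\int_ItW'\varphi^2=\big[t\varphi'^2\big]_{\partial I}-\int_Ih\,(2t\varphi'+\varphi).
\]
By \eqref{eq:Cauchy} and Poincar\'e's inequality, $\|\varphi\|_{H^1(I)}\le CK^6\|h\|$. So $K$ is $7$-admissible when $K\ge K_0$.

\emph{The general case.} On $H^1_0(I)$, consider the forms
\[
\mathfrak a_m(\varphi)=\int_I\Big(\varphi'^2+m^2\varphi^2+\frac{V''}V\varphi^2\Big),\qquad\mathfrak b(\varphi)=\int_I\frac{\varphi^2}V .
\]
By Hardy's inequality, $\mathfrak b(\varphi)\le C\|\varphi'\|\|\varphi\|$. Also $\mathfrak a_m(\varphi)+C\mathfrak b(\varphi)\ge\|\varphi'\|^2+m^2\|\varphi\|^2$. Hence $\mathfrak a_m$ defines a self-adjoint operator $A_m$ on $L^2(I,dy/V)$ with compact resolvent. Its eigenvalues $\kappa_{m,1}\le\kappa_{m,2}\le\cdots$ are those of \eqref{eq:Sigma}.

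We have $2|m|\|\varphi'\|\|\varphi\|\le\|\varphi'\|^2+m^2\|\varphi\|^2$. Moreover $\|\varphi\|\le C\|\varphi'\|/j$ if $\varphi$ is orthogonal to the first $j-1$ sine modes of $I$. The min-max principle therefore gives $\kappa_{m,j}\ge c\max\{j,|m|\}-C$. So $\Sigma$ has $O(T^2)$ points below $T$.

Finally, $(A_m-K)\varphi=-Vh$ on $I$. If $\dist(K,\Sigma)\ge K^{-N}$, the spectral theorem gives $\mathfrak b(\varphi)\le CK^{2N}\|h\|^2$. Testing with $\varphi$ gives
\[
\|\varphi'\|_{L^2(I)}^2\le(K+C)\,\mathfrak b(\varphi)+\|h\|\,\|\varphi\|_{L^2(I)} .
\]
Thus $\|\varphi\|_{H^1(I)}\le CK^{N+1/2}\|h\|$, and $K$ is $(N+1)$-admissible when $K\ge K_0$. \qed

\section{Proof of Proposition~\ref{prop:res}}\label{app:B}

Fix a zonal wavenumber $m\ne0$. In Steps 1--4, the symbols $w,h_1,h_2$ denote $m$-th Fourier coefficients, which are functions of $y$. Let $\psi=(\partial_y^2-m^2)^{-1}w$ and $|g|_{\pm1}=\|(m^2-\partial_y^2)^{\pm1/2}g\|$. Put
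\[
\delta=\nu^{1/3},\qquad D=|h_1|_1+\delta^{-3/2}|h_2|_{-1}+\delta^{3/2}|w|_1 .
\]
The equation reads
\begin{equation}\label{eq:mode}
Vw+(K-V'')\psi=g_1+g_2,\qquad g_1=\frac{h_1}{im},\qquad g_2=\frac{h_2+\nu(w''-m^2w)}{im},
\end{equation}
and
\[
|g_1|_1\le D,\qquad|g_2|_{-1}\le\delta^{3/2}D,\qquad|w|_1\le\delta^{-3/2}D .
\]
We claim that
\begin{equation}\label{eq:obs}
|\psi|_1\le K^{3N+51}D .
\end{equation}
Since $|\psi|_1\le m^{-2}\delta^{-3/2}D$, this is immediate if $|m|\ge1/\delta$ or $\delta\ge K^{-2N-34}$. So assume $|m|<1/\delta$ and $\delta<K^{-2N-34}$, and put
\[
D'=D+K\delta^{1/2}|\psi|_1 .
\]
It then suffices to show that $|\psi|_1\le CK^{N+15}D'$, because the second part of $D'$ can be absorbed.

\emph{Step 1: values at the critical levels.} Let $y_j\in Z$ and $\xi\in C_c^\infty(-1,1)$. Test \eqref{eq:mode} with $\xi_\delta=\delta^{-1}\xi((y-y_j)/\delta)$. We have $\|\xi_\delta\|_{L^1}\le C$ and $|\xi_\delta|_1\le C\delta^{-3/2}$, so the right side contributes $O(D)$. On the support of $\xi_\delta$,
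\[
|V|\le C\delta,\qquad|w-w(y_j)|\le\delta^{-1}D,\qquad|\psi-\psi(y_j)|\le\delta^{1/2}|\psi|_1 .
\]
Also $\delta^2|w(y_j)|\le CD$. Therefore
\[
\delta V'(y_j)\,w(y_j)\int t\,\xi(t)\,dt+(K-V''(y_j))\,\psi(y_j)\int\xi(t)\,dt=O(D').
\]
Choosing $\xi$ first odd and then even gives
\begin{equation}\label{eq:point}
\delta|w(y_j)|+K|\psi(y_j)|\le CD' .
\end{equation}

\emph{Step 2: division by $V$.} Let
\[
p_\delta=\frac V{V^2+\delta^2},\qquad q_\delta=\frac{\delta^2}{V^2+\delta^2},\qquad\text{so that}\quad Vp_\delta+q_\delta=1 .
\]
Let $d(y)=\dist(y,Z)$; then $|V|\ge cd$. For $\phi\in H^1(\TT)$ we have
\begin{equation}\label{eq:pv}
\Big|\int p_\delta\phi\Big|\le C\|\phi\|_{H^1},\qquad|p_\delta\phi|_1\le C\delta^{-3/2}\|\phi\|_{H^1},\qquad\|q_\delta\|\le C\delta^{1/2}.
\end{equation}
The first bound holds because $p_\delta=(\log(V^2+\delta^2))'/(2V')$ near $Z$, and the logarithm is bounded in $L^2$ uniformly in $\delta$. The other two follow from $|p_\delta|\le C(d+\delta)^{-1}$, $|p_\delta'|\le C(d+\delta)^{-2}$, $q_\delta\le C\delta^2(d+\delta)^{-2}$ and $|m|<1/\delta$.

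By \eqref{eq:point}, $|w|\le C\delta^{-1}D'+d^{1/2}\delta^{-3/2}D$. Hence $\|q_\delta w\|_{L^1}\le CD'$. Multiplying \eqref{eq:mode} by $p_\delta$ and using \eqref{eq:pv}, we obtain
\begin{equation}\label{eq:div}
w+p_\delta(K-V'')\psi=r_0:=p_\delta(g_1+g_2)+q_\delta w,\qquad\|r_0\|_{H^{-1}}\le CD' .
\end{equation}

\emph{Step 3: the case $|m|>K^3$.} Test \eqref{eq:div} with the complex conjugate of $\psi$. By \eqref{eq:pv} and $\|\psi\|_{L^\infty}\le C|m|^{-1/2}|\psi|_1$,
\[
|\psi|_1^2\le CK|m|^{-1/2}|\psi|_1^2+CD'|\psi|_1 .
\]
Thus $|\psi|_1\le CD'$.

\emph{Step 4: the case $|m|\le K^3$.} Fix smooth functions $\eta_j$ that equal $1$ at $y_j$ and $0$ at the other zeros. For $\phi\in H^1(\TT)$, let $\phi^\circ=\phi-\sum_j\phi(y_j)\eta_j$, which vanishes on $Z$. By \eqref{eq:point}, $\|\psi-\psi^\circ\|_{H^2}\le CD'$. Since $W=p_\delta(K-V'')+q_\delta W$, equation \eqref{eq:div} gives
\[
S_m\psi^\circ=r_0-\big(\partial_y^2-m^2+p_\delta(K-V'')\big)(\psi-\psi^\circ)+q_\delta W\psi^\circ .
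\]
By \eqref{eq:Hardy} and \eqref{eq:pv}, $\|q_\delta W\psi^\circ\|_{L^1}\le CK\delta^{1/2}|\psi|_1\le CD'$. Hence $\|S_m\psi^\circ\|_{H^{-1}}\le CK^6D'$.

Let $\sigma$ solve $\sigma''-\sigma=S_m\psi^\circ$, so that $\|\sigma\|_{H^1}\le CK^6D'$. Put $\varphi=\psi^\circ-\sigma^\circ$. This function vanishes on $Z$, and
\[
S_m\varphi=(\sigma-\sigma^\circ)''-\sigma+m^2\sigma^\circ-W\sigma^\circ\in L^2 .
\]
Therefore $\varphi\in H^2$, and
\begin{equation}\label{eq:phi}
\|\psi-\varphi\|_{H^1}+\|S_m\varphi\|\le CK^{12}D' .
\end{equation}
Admissibility now gives $|\psi|_1\le CK^3\|\psi\|_{H^1}\le CK^{N+15}D'$. This proves \eqref{eq:obs}.

\emph{Step 5: summation.} Returning to functions on $\TT^2$, put
\[
X=\|u_w\|+\nu^{1/2}\|\nabla w\|,\qquad H=\|h_1\|_1+\nu^{-1/2}\|h_2\|_{-1}.
\]
Summing the squares of \eqref{eq:obs} over $m$ gives $X\le CK^{3N+51}(H+\nu^{1/2}\|\nabla w\|)$. By \eqref{eq:energy}, $\nu\|\nabla w\|^2\le CHX$. Hence $X\le CK^{6N+102}H\le MH$. \qed

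\begin{Rmk}\label{rmk:Grushin}
Admissibility was used only after \eqref{eq:phi}, and only for the wavenumbers present in $w$. Suppose that, for these $m$, there are $g_m$ with $\|g_m\|\le1$ and $\int\psi g_m=0$. Then $|\int\varphi g_m|\le\|\psi-\varphi\|$. So the proof goes through if \eqref{eq:adm} is replaced by the weaker inequality $\|\varphi\|_{H^1}\le K^N\big(\|S_m\varphi\|+|\int\varphi g_m|\big)$.
\end{Rmk}

\begin{thebibliography}{99}

\bibitem{AW} M.~A.~H. Al-Jaboori and D.~Wirosoetisno, \emph{Navier--Stokes equations on the $\beta$-plane}, Discrete Contin. Dyn. Syst. Ser. B \textbf{16} (2011), 687--701.

\bibitem{BCJ} R.~Beekie, S.~Chen and H.~Jia, \emph{Uniform vorticity depletion and inviscid damping for periodic shear flows in the high Reynolds number regime}, arXiv:2403.13104.

\bibitem{CD} J.~G. Charney and J.~G. DeVore, \emph{Multiple flow equilibria in the atmosphere and blocking}, J. Atmos. Sci. \textbf{36} (1979), 1205--1216.

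\bibitem{CFT} P.~Constantin, C.~Foias and R.~Temam, \emph{On the dimension of the attractors in two-dimensional turbulence}, Physica D \textbf{30} (1988), 284--296.

\bibitem{FKM} A.~Farhat, A.~Kumar and V.~R. Martinez, \emph{Upper bounds on the dimension of the global attractor of the 2D Navier--Stokes equations on the $\beta$-plane}, arXiv:2409.02868.

\bibitem{HA} B.~J. Hoskins and T.~Ambrizzi, \emph{Rossby wave propagation on a realistic longitudinally varying flow}, J. Atmos. Sci. \textbf{50} (1993), 1661--1671.

\bibitem{KM} P.~D. Killworth and M.~E. McIntyre, \emph{Do Rossby-wave critical layers absorb, reflect, or over-reflect?}, J. Fluid Mech. \textbf{161} (1985), 449--492.

\bibitem{Kuo} H.-L. Kuo, \emph{Dynamic instability of two-dimensional nondivergent flow in a barotropic atmosphere}, J. Meteorol. \textbf{6} (1949), 105--122.

\bibitem{MS} M.~E. McIntyre and T.~G. Shepherd, \emph{An exact local conservation theorem for finite-amplitude disturbances to non-parallel shear flows, with remarks on Hamiltonian structure and on Arnol'd's stability theorems}, J. Fluid Mech. \textbf{181} (1987), 527--565.

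\bibitem{MeS} L.~D. Meshalkin and Ya.~G. Sinai, \emph{Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid}, J. Appl. Math. Mech. \textbf{25} (1961), 1700--1705.

\bibitem{MW} N.~Miyajima and D.~Wirosoetisno, \emph{Navier--Stokes equations on the $\beta$-plane: determining modes and nodes}, Physica D \textbf{386--387} (2019), 31--37.

\bibitem{Sh} T.~G. Shepherd, \emph{Rigorous bounds on the nonlinear saturation of instabilities to parallel shear flows}, J. Fluid Mech. \textbf{196} (1988), 291--322.

\bibitem{T} R.~Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.

\bibitem{WZZ} D.~Wei, Z.~Zhang and H.~Zhu, \emph{Linear inviscid damping for the $\beta$-plane equation}, Comm. Math. Phys. \textbf{375} (2020), 127--174.

\bibitem{W} D.~Wirosoetisno, \emph{Navier--Stokes equations on a rapidly rotating sphere}, arXiv:1308.1045.

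\end{thebibliography}

\end{document}
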